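\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\DF}{DF}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
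\newcommand{\call}{\mathcal{L}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tcL}{(\calx_{\mathrm{Loe}},\call_{\mathrm{Loe}})}
\newcommand{\tcS}{(\calx_{\mathrm{Soc}},\call_{\mathrm{Soc}})}

\title[Fano manifolds not destabilized by characteristic filtrations]{Fano manifolds with non-reductive automorphism groups which are not destabilized by Loewy, Socle, or other characteristic filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codogni and Dervan conjectured that a Fano manifold with non-reductive automorphism group is destabilized by its Loewy filtration, and Ito found a counterexample. We show that no other filtration determined by the representations of the automorphism group can repair the conjecture: there is a Fano manifold with automorphism group $\G_a$ on which no such filtration induces a non-trivial test configuration. We also construct a smooth toric Fano variety whose Loewy and Socle filtrations are both finitely generated with positive Donaldson-Futaki invariants, and a smooth Fano $3$-fold whose Socle filtration has positive invariant and whose Loewy filtration is not multiplicative.
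\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold whose automorphism group $\Aut(X)$ is not reductive. Then $X$ has no K\"ahler-Einstein metric \cite{Ma}, and it is not K-polystable. The latter statement now has an algebraic proof, due to Alper, Blum, Halpern-Leistner and Xu \cite{ABHX}. For smooth Fano $3$-folds, Abban, Cascini and Cheltsov \cite{ACC} extend it to all polarizations.

Before these works, Codogni and Dervan \cite{CD1} proposed to read off a destabilizing test configuration from the $\Aut(X)$-modules $R_d=H^0(X,-dK_X)$. Their candidate is the \emph{Loewy filtration} of $R=\bigoplus_{d\geq 0}R_d$, and a dual candidate is the \emph{Socle filtration}. When these filtrations are finitely generated, they induce test configurations $\tcL$ and $\tcS$.

Ito \cite[Theorem 1.3]{It} disproves the conjecture of Codogni and Dervan by a smooth toric Fano $3$-fold with $\DF\tcL>0$. His $3$-fold is destabilized by the Socle filtration. He also finds a singular $3$-fold with $\DF\tcS>0$, which is destabilized by the Loewy filtration. Thus the following question remains.

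\begin{ques}\label{ques}
Does at least one of the Loewy and Socle filtrations induce a destabilizing test configuration of $X$? If not, does some other filtration determined by the $\Aut(X)$-modules $R_d$ do so?
\end{ques}

We answer both parts in the negative. First, the conclusion of Ito's theorem can hold for the two filtrations at the same time.

\begin{thm}\label{thm_toric}
For every $n\geq 7$, there is a smooth toric Fano $n$-fold with non-reductive automorphism group whose Loewy and Socle filtrations are finitely generated and satisfy
\[
\DF\tcL=\frac{9569}{94058}>0,\qquad \DF\tcS=\frac{5492}{47029}>0 .
\]
\end{thm}

The Loewy filtration can also fail at an earlier stage. Whether it is always multiplicative is left open in \cite{CD2} and \cite[Remark 2.7]{It}.

\begin{thm}\label{thm_3fold}
For every $n\geq 3$, there is a smooth Fano $n$-fold with non-reductive automorphism group whose Loewy filtration is not multiplicative, and whose Socle filtration is finitely generated with $\DF\tcS=1/144>0$.
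\end{thm}

In dimension at most two, the Fano manifolds with non-reductive automorphism group are the blow-ups of $\PP^2$ at one or two points, and their Loewy filtrations destabilize them \cite[Subsections 3.1, 3.2]{CD1}. Hence the first part of Question \ref{ques} has a negative answer in dimension $n$ exactly when $n\geq 3$.

For the second part, we call a filtration $\calf_\bullet R$ \emph{characteristic} if each $\calf_iR_d$ is preserved by all automorphisms of the $\Aut(X)$-module $R_d$. Any rule which assigns filtrations to modules compatibly with isomorphisms produces a characteristic filtration, even if the rule depends on $X$ and $d$. Our main result excludes all such rules at once.

\begin{thm}\label{thm_main}
For every $n\geq 66$, there is a smooth Fano $n$-fold $X$ of Picard number two with $\Aut(X)\simeq\G_a$ such that every finitely generated characteristic filtration of $R$ induces the trivial test configuration. In particular, no characteristic filtration induces a destabilizing test configuration, and neither the Loewy nor the Socle filtration of $X$ is finitely generated.
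\end{thm}

This $X$ does have destabilizing test configurations. The theorem says that a construction of one must use more than the module structure of the $R_d$. The proof is based on Roberts' counterexample to Hilbert's fourteenth problem \cite{Ro}. We do not claim that the bounds $7$ and $66$ are optimal.

Section \ref{sec_filt} contains the definitions and two elementary lemmas. Section \ref{sec_tools} collects what we need on toric varieties and on Roberts' derivation. The three theorems are proved in Section \ref{sec_ex}. In the Appendix, we show that a failure of finite generation is unavoidable in Theorem \ref{thm_main}. All varieties are defined over $\C$.

\section{K-stability and characteristic filtrations}\label{sec_filt}

In this section, $X$ is a Fano manifold, $U$ is the unipotent radical of $\Aut(X)$, and $\fu$ is the Lie algebra of $U$.

\subsection{K-stability}

A \emph{filtration} $\calf_\bullet R$ consists of subspaces $\calf_iR_d\subset R_d$, decreasing in $i\in\Z$, which equal $R_d$ for $i\ll0$ and $0$ for $i\gg0$. We require $\calf_0R_0=\C$ and $\calf_1R_0=0$, and put $\calf_iR=\bigoplus_d\calf_iR_d$. An increasing filtration $\calg_\bullet R$ is regarded as the filtration $\calf_iR=\calg_{-i}R$.

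A filtration is \emph{multiplicative} if $\calf_iR\cdot\calf_jR\subset\calf_{i+j}R$ for all $i,j$. It is \emph{finitely generated} if moreover its Rees algebra $\bigoplus_i(\calf_iR)t^{-i}$ is finitely generated over $\C[t]$. The $\Proj$ of the Rees algebra is then a test configuration $(\calx,\call)\to\A^1$ of $X$. With the total weight $w(d)=\sum_i i\dim(\calf_iR_d/\calf_{i+1}R_d)$, its Donaldson-Futaki invariant \cite{Do} is given by
\begin{equation}\label{eq_DF}
\frac{w(d)}{d\dim R_d}=\mathrm{const}-\frac{\DF(\calx,\call)}{2d}+O(d^{-2})
\end{equation}
for sufficiently divisible $d$. This is the normalization used in \cite{It}.

The test configuration \emph{destabilizes} $X$ if $\DF(\calx,\call)<0$, or if $\DF(\calx,\call)=0$ and $\calx$ is not isomorphic to $X\times\A^1$ over $\A^1$ in codimension one. It is \emph{trivial} if it is $X\times\A^1$ with the trivial $\G_m$-action on $X$.

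\subsection{Loewy and Socle filtrations}

For $i\geq0$, the Loewy and Socle filtrations are given by
\[
\calf^L_iR_d=\fu^iR_d,\qquad \calg^S_iR_d=\{s\in R_d\mid \fu^{i+1}s=0\},
\]
where $\fu^i$ is the span of all compositions of $i$ elements of $\fu$. For $i<0$ we put $\calf^L_iR=R$ and $\calg^S_iR=0$. See \cite[Subsection 2.2 and Lemma A.2]{It}.

\begin{lem}\label{lem_product}
The Loewy filtration of $X\times\PP^k$ is multiplicative if and only if that of $X$ is. If the Loewy (resp.\ Socle) filtration of $X$ is finitely generated, then so is that of $X\times\PP^k$, with the same Donaldson-Futaki invariant.
\end{lem}

\begin{proof}
We have $\Aut^0(X\times\PP^k)=\Aut^0(X)\times\mathrm{PGL}_{k+1}$, whose unipotent radical is $U$. Hence in degree $d$ the filtrations of $X\times\PP^k$ are those of $X$ tensored with $H^0(\PP^k,-dK_{\PP^k})$. This gives the first assertion. The Rees algebra is replaced by its Segre product with a finitely generated algebra, and the left side of \eqref{eq_DF} does not change. This gives the second.
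\end{proof}

\begin{rem}
Suppose $U\simeq\G_a$. A Jordan block of size $m+1$ has Loewy weights $0,1,\dots,m$ and Socle weights $0,-1,\dots,-m$. Hence $\DF\tcL=-\DF\tcS$ whenever both are defined, as one sees in the examples of \cite[Section 4]{It}. So Theorem \ref{thm_toric} requires $\dim U\geq2$.
\end{rem}

\subsection{Characteristic filtrations}

\begin{defn}
A subspace of a finite dimensional $G$-module $V$ is \emph{characteristic} if it is preserved by every automorphism of the $G$-module $V$. A filtration $\calf_\bullet R$ is \emph{characteristic} if every $\calf_iR_d$ is a characteristic subspace of the $\Aut(X)$-module $R_d$.
\end{defn}

The Loewy and Socle filtrations are characteristic, since module automorphisms commute with $\fu$.

\begin{lem}\label{lem_jordan}
Let $\G_a$ act on a finite dimensional space $V$ with nilpotent generator $D$, and let $W\subset V$ be characteristic. If $j\geq0$ and $W\not\subset\ker D^{j}+DV$, then $\ker D^{j+1}\subset W$.
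\end{lem}

\begin{proof}
Every endomorphism of the module $V$ is a difference of two automorphisms, so it preserves $W$. Decompose $V$ into Jordan blocks and take $w\in W$ outside $\ker D^j+DV$. There is a block $J$ with $\dim J\geq j+1$ such that the component $w'$ of $w$ in $J$ is not in $DJ$. Then $w'$ generates $J$, so for any $v\in\ker D^{j+1}$ there is a homomorphism $J\to V$ sending $w'$ to $v$. Its composition with the projection $V\to J$ sends $w$ to $v$.
\end{proof}

\section{Toric varieties and Roberts' derivation}\label{sec_tools}

\subsection{Toric varieties}\label{subsec_toric}

Let $P\subset\R^n$ be a lattice polytope defined by inequalities $\ell\geq0$, where the $\ell$ are integral affine functions all taking the value $1$ at a lattice point $o$. Then $P-o$ is reflexive, and defines a Gorenstein toric Fano variety. Its space $R_d$ has the monomial basis $t^u$, $u\in dP\cap\Z^n$. A concave, rational, piecewise affine function $f$ on $P$ defines the finitely generated filtration
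\[
\calf^f_iR_d=\langle\, t^u\mid df(u/d)\geq i\,\rangle .
\]

\begin{thm}[\cite{Do,Ya}; see {\cite[Theorem 3.1]{It}}]\label{thm_DFtoric}
If $f$ is affine on every segment joining $o$ to $\partial P$, then the Donaldson-Futaki invariant of $\calf^f_\bullet R$ is
\[
f(o)-\frac1{\vol(P)}\int_Pf(u)\,du .
\]
\end{thm}

A vector $m\in\Z^n$ is a \emph{root} if $o+m$ lies in the relative interior of a facet of $P$. It is \emph{unipotent} if $-m$ is not a root. Each root gives a subgroup $\G_a$ of the automorphism group, and those given by the unipotent roots generate $U$; see \cite{Dem,Co} and \cite[Subsection 3.2]{It}. If the facet is $\{u_i=0\}$ and $m=-e_i$, then this subgroup acts on $R_d$ by the translations $t_i\mapsto t_i+\alpha$, as computed in the proof of \cite[Lemma 4.2]{It}.

\subsection{Roberts' derivation}

Consider the derivation
\[
\Delta=z_1^3\frac{\partial}{\partial t_1}+z_2^3\frac{\partial}{\partial t_2}+z_3^3\frac{\partial}{\partial t_3}+(z_1z_2z_3)^2\frac{\partial}{\partial t_4}
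\]
of $\C[z_1,z_2,z_3,t_1,\dots,t_4]$. Roberts proves that its kernel is not finitely generated. We use the main step of his proof.

\begin{thm}[{\cite[Lemma 3]{Ro}}; see also {\cite[Section 9]{DK}}]\label{thm_roberts}
For every $k\geq1$, the kernel of $\Delta$ contains a polynomial
\[
\Theta_k=z_1t_4^k+(\text{terms of lower degree in }t_4).
\]
\end{thm}

Give bidegree $(0,1)$ to the $z_i$, bidegree $(1,-3)$ to $t_1,t_2,t_3$, and bidegree $(1,0)$ to $t_4$. Since $\Delta$ is homogeneous, we may and do take $\Theta_k$ homogeneous of bidegree $(k,1)$.

We work with a variant of $\Delta$. On $T=\C[[z_1,\dots,z_4]][y_1,\dots,y_4]$, put
\begin{equation}\label{eq_delta}
\delta=\sum_{i=1}^4a_i\frac{\partial}{\partial y_i},\qquad (a_1,a_2,a_3,a_4)=\bigl(z_1^3,\ z_4z_2^3,\ z_4z_3^3,\ z_4(z_1z_2z_3)^2\bigr).
\end{equation}
Under the substitution $(t_1,\dots,t_4)=(z_4y_1,y_2,y_3,y_4)$, the derivation $\delta$ acts as $z_4\Delta$. Hence $\theta_k:=\Theta_k(z_4y_1,y_2,y_3,y_4)$ satisfies $\delta\theta_k=0$.

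For $g\neq0$, let $\deg_\delta g$ be the largest $j$ with $\delta^jg\neq0$. By the Leibniz rule, $\deg_\delta$ is additive on products, as it is for every locally nilpotent derivation of a domain over $\C$. Let $\ord g$ be the least weight of a monomial of $g$, where $y_1$ has weight $0$ and the other seven variables have weight $1$, and put $\ord 0=\infty$. Since $\theta_k$ contains the monomial $z_1y_4^k$, we have
\begin{equation}\label{eq_theta}
\ord\theta_k\leq k+1 .
\end{equation}

\begin{lem}\label{lem_ord}
Let $g\in T$ be homogeneous of degree $m$ in $y_1,\dots,y_4$. If $\delta^{j+1}g=0$ with $0\leq j<m$, then $\ord g\geq m-j+1$.
\end{lem}

\begin{proof}
The derivation $\delta$ preserves the total degree in $z_4,y_2,y_3,y_4$. So we may assume that $g\neq0$ is homogeneous of some degree $k$ in these variables. As $\ord g\geq k$, we may also assume $k\leq m-j$. Then
\[
g=y_1^{m-k}\,G(z_4y_1,y_2,y_3,y_4)
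\]
for a form $G$ of degree $k$ in $t_1,\dots,t_4$ with coefficients in $\C[[z_1,z_2,z_3]]$. Since $\deg_\delta y_1=1$ and $\deg_\delta g\leq j$, we get $k=m-j\geq1$ and $\Delta G=0$.

Let $G_0$ be the value of $G$ at $z_1=z_2=z_3=0$. None of the monomials $z_1^3,z_2^3,z_3^3,(z_1z_2z_3)^2$ divides another, so their coefficients in $\Delta G$ are the four partial derivatives of $G_0$. Hence $G_0=0$, and $\ord g\geq k+1$.
\end{proof}

We also need a fact about the image of a simpler derivation.

\begin{lem}\label{lem_image}
Let $\Lambda=\C[u,v,\alpha,\beta]$ and $\partial=u\,\partial/\partial\alpha+v\,\partial/\partial\beta$. Let $m\geq1$ and $G\in\Lambda$. If $G\alpha^p\beta^q\in\partial\Lambda$ whenever $p+q$ is a positive multiple of $m$, then $G=0$.
\end{lem}

\begin{proof}
Give $u^iv^j\alpha^k\beta^l$ the degree $(i+k,j+l,i+j)$. Then $\partial$ has degree $(0,0,1)$, so we may assume that $G$ is homogeneous, say of degree $(k_1,k_2,k_3)$. Define a linear form $\varphi$ on $\Lambda$ by
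\[
\varphi(u^iv^j\alpha^k\beta^l)=(-1)^jk!\,l! .
\]
It vanishes on $\partial(u^iv^j\alpha^k\beta^l)$ if $k,l\geq1$.

Let $p,q\geq k_3$ be such that $p+q$ is a positive multiple of $m$. Then $G\alpha^p\beta^q=\partial G'$ with $G'$ of degree $(k_1+p,k_2+q,k_3-1)$. Every monomial of this degree is divisible by $\alpha\beta$, so $\varphi(G\alpha^p\beta^q)=0$. A monomial of $G$ is determined by its exponent $k$ of $\alpha$. If $c_k$ is its coefficient and $l(k)$ is its exponent of $\beta$, we obtain
\[
\sum_k\pm c_k\,(k+p)!\,(l(k)+q)!=0 .
\]
Fix $q$ and let $p\to\infty$. If $G\neq0$, the non-zero term with the largest $k$ dominates the others, which is impossible.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{A smooth toric Fano $7$-fold}

As in \cite[Section 4]{It}, we use a polytope bounded by graphs of concave functions. The new point is to combine two groups of unipotent roots of different sizes. On the square $-1\leq a,b\leq1$, put
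\[
h_1=4-2b+\min\{0,a\},\qquad h_2=2+\min\{0,b\},\qquad h_3=2-a .
\]
These functions are at least $1$. Let $P\subset\R^7$ be the set of $(u_1,\dots,u_5,a,b)$ with
\[
-1\leq a,b\leq1,\quad u_i\geq0,\quad u_1+u_2+u_3\leq h_1,\quad u_4\leq h_2,\quad u_5\leq h_3 .
\]

\begin{lem}\label{lem_P}
$P$ defines a smooth toric Fano $7$-fold $X$, with $o=(1,1,1,1,1,0,0)$. Its unipotent roots are $-e_1,-e_2,-e_3,-e_4$.
\end{lem}

\begin{proof}
Put $\ell=4-2b-u_1-u_2-u_3$ and $\ell'=2-u_4$. Then $P$ is the set where the fourteen functions
\[
u_1,\dots,u_5,\quad 1\pm a,\quad 1\pm b,\quad \ell,\quad \ell+a,\quad \ell',\quad \ell'+b,\quad 2-a-u_5
\]
are non-negative. All of them equal $1$ at $o$.

The fiber of $P$ over $(a,b)$ is the product of a $3$-simplex and two segments, so each of its points lies on at most five of its facets. Choose one of the fourteen functions for each of these facets. A further function vanishes at the point only in the following cases: one if $a=\pm1$ or $\ell=\ell+a=0$, and one if $b=\pm1$ or $\ell'=\ell'+b=0$. Hence exactly seven functions vanish at a vertex of $P$. The group generated by their linear parts contains $a$ and $b$, and modulo $a,b$ it contains $u_1,\dots,u_5$. Thus $P$ is a smooth lattice polytope.

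The roots correspond to the lattice points of $P$ at which exactly one of the functions vanishes. If such a point lies over the boundary of the square, it lies over the midpoint of an edge and is interior to the fiber. This requires $h_1\geq4$, $h_2\geq2$ and $h_3\geq2$. But
\[
h_3(1,0)=1,\quad h_1(-1,0)=3,\quad h_1(0,1)=2,\quad h_2(0,-1)=1 .
\]
So the point lies over $(a,b)=(0,0)$, and neither $\ell$ nor $\ell'$ vanishes at it. The resulting roots are $e_i-e_j$ for distinct $i,j\leq3$, the two roots $\pm e_5$, and $-e_1,\dots,-e_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_toric}]
By Lemma \ref{lem_product}, it suffices to treat this $X$. By Lemma \ref{lem_P}, $\fu$ acts on $R_d$ as the span of $\partial/\partial t_1,\dots,\partial/\partial t_4$. Hence $\calg^S_iR_d$ is spanned by the monomials of degree at most $i$ in $t_1,\dots,t_4$. Likewise, $\calf^L_iR_d$ is spanned by the monomials which stay in $R_d$ after multiplication by some monomial of degree $i$ in $t_1,\dots,t_4$. In other words, the two filtrations are the toric filtrations of
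\[
f_{\mathrm{Soc}}=-(u_1+\dots+u_4),\qquad f_{\mathrm{Loe}}=(h_1-u_1-u_2-u_3)+(h_2-u_4).
\]
Both functions are concave, and affine on the segments from $o$. So the filtrations are finitely generated, and Theorem \ref{thm_DFtoric} applies.

On each fiber, the four functions $u_1,u_2,u_3,h_1-u_1-u_2-u_3$ have mean $h_1/4$, and $u_4,h_2-u_4$ have mean $h_2/2$. The fiber has volume $h_1^3h_2h_3/6$. Put
\[
I_{p,q}=\int_{[-1,1]^2}h_1^ph_2^qh_3\,da\,db,\qquad \bar u_1=\frac{I_{4,1}}{4I_{3,1}},\qquad \bar u_4=\frac{I_{3,2}}{2I_{3,1}} .
\]
Then $\bar u_1$ and $\bar u_4$ are the means of $u_1$ and $u_4$ on $P$, and
\[
\DF\tcL=2-\bar u_1-\bar u_4,\qquad \DF\tcS=3\bar u_1+\bar u_4-4 .
\]
By the binomial theorem, $I_{p,q}=\sum_k(-1)^k\binom pkM_kN_{p-k,q}$, where
\[
M_k=\int_{-1}^1\max\{0,-a\}^k(2-a)\,da,\qquad N_{k,q}=\int_{-1}^1(4-2b)^kh_2^q\,db .
\]
The values we need are as follows.
\[
\renewcommand{\arraystretch}{1.2}
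\begin{array}{c|ccccc}
k&0&1&2&3&4\\ \hline
M_k&4&4/3&11/12&7/10&17/30\\
N_{k,1}&7/2&40/3&55&1212/5&16888/15\\
N_{k,2}&19/3&139/6&1372/15&5788/15&
\end{array}
\]
They give $I_{3,1}=47029/60$, $I_{4,1}=208669/60$ and $I_{3,2}=9895/8$. Hence
\[
\bar u_1=\frac{208669}{188116},\quad \bar u_4=\frac{148425}{188116},
\]
and the two invariants are $9569/94058$ and $5492/47029$.
\end{proof}

\subsection{A smooth Fano $3$-fold}

Let $x,y,z_1,z_2$ be coordinates on $\PP^3$, and put $q=y^2-z_1z_2$. Let $X$ be the blow-up of $\PP^3$ along the line $\{z_1=z_2=0\}$ and the conic $\{x=q=0\}$. These curves are disjoint, and $X$ is the Fano $3$-fold No.~18 in \cite[Table 3]{MoMu}.

The group $\Aut^0(X)$ is the identity component of the stabilizer of the two curves in $\mathrm{PGL}_4$. A linear substitution in this stabilizer preserves $\C x$, $\langle z_1,z_2\rangle$, and $\C q$ modulo $x$. It therefore sends $y$ into $\langle x,y\rangle$. So $\Aut^0(X)$ is the semidirect product of a two-dimensional torus and $U=\{y\mapsto y+\alpha x\}$, and $\fu$ is spanned by $D=x\,\partial/\partial y$.

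The space $R_d$ consists of the forms of degree $4d$ in $(z_1,z_2)^d\cap(x,q)^d$. Since $q\notin(z_1,z_2)$, it has a basis consisting of the forms of degree $4d$ of the shape
\begin{equation}\label{eq_basis}
x^a\,q^{\max\{d-a,0\}}\,y^c\,z_1^{k}z_2^{l}\qquad\text{with } k+l\geq d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_3fold}]
By Lemma \ref{lem_product}, it suffices to treat this $X$. The Socle filtration is the filtration by the degree in $y$. The leading terms in $y$ of the forms \eqref{eq_basis} are distinct. They are the monomials $x^ay^jz_1^kz_2^{4d-a-j-k}$ with $(a,j,k)\in dQ\cap\Z^3$, where
\[
Q=\{(a,j,k)\in\R_{\geq0}^3\mid a+j\leq3,\ 2a+j\geq2,\ k\leq4-a-j\}.
\]
So the associated graded ring is the semigroup ring of $Q$, which is finitely generated. Hence the Socle filtration is finitely generated, and it has the same weights as the toric filtration of $f=-j$.

The polytope $Q$ is as in Subsection \ref{subsec_toric}, with $o=(1,1,1)$. Its image $Q'$ in the $(a,j)$-plane is the triangle with vertices $(0,0),(3,0),(0,3)$ minus the triangle with vertices $(0,0),(1,0),(0,2)$. Therefore
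\[
\vol(Q)=\int_{Q'}(4-a-j)=9-3=6,\qquad \int_Qj=\int_{Q'}j(4-a-j)=\frac{63}8-\frac{11}6=\frac{145}{24}.
\]
By \eqref{eq_DF} and Theorem \ref{thm_DFtoric}, $\DF\tcS=145/144-1=1/144$.

For the Loewy filtration, take $s=D(qz_1^2)=2xyz_1^2\in\calf^L_1R_1$ and $s'=qyz_1\in\calf^L_0R_1$. Suppose that $ss'=Dg$ with $g\in R_2$. By \eqref{eq_basis}, $g|_{x=0}=q^2g_0$ for a polynomial $g_0$, and so
\[
\frac{\partial}{\partial y}(q^2g_0)=2qy^2z_1^3 .
\]
Set $z_1=z_2=1$ and integrate over $-1\leq y\leq1$. The left side gives $0$, and the right side gives $2\int_{-1}^1(y^2-1)y^2\,dy<0$. Hence $ss'\notin\calf^L_1R_2$, and the Loewy filtration is not multiplicative.
\end{proof}

\subsection{A Fano manifold with automorphism group $\G_a$}

We construct a projective bundle whose only vector field, up to scalars, comes from the derivation \eqref{eq_delta}.

Given $n\geq66$, write $n=N+N'+4$ with $N\geq31$ and $N'\in\{N,N+1\}$. Let $B\subset\PP^{N+1}$ be a smooth cubic hypersurface with trivial automorphism group; a generic cubic has this property \cite{MaMo}. We have $\mathrm{Pic}(B)=\Z\,\calo(1)$, $-K_B=\calo(N-1)$, and $H^1(B,\calo(i))=0$ for all $i$. Let $\Gamma$ be the homogeneous coordinate ring of $B$.

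Choose linear forms $z_0,\dots,z_N$ without common zeros on $B$, such that the triple cover $B\to\PP^N$ they define is unramified over $[1:0:\dots:0]$. Then $\Gamma$ is a free graded $\C[z_0,\dots,z_N]$-module with a basis $1,\zeta,\zeta^2$, where $\zeta$ is a linear form. Besides the monomials $a_i$ of \eqref{eq_delta}, we use
\begin{gather*}
p_1=z_5z_6\cdots z_{13},\qquad p_2=z_{14}z_{15}\cdots z_{21},\qquad p_3=z_{22}z_{23}\cdots z_{29},\\
m_i=z_i^{12}\quad(0\leq i\leq N),\qquad m_{N+1}=(z_0z_1z_2)^4 .
\end{gather*}
Consider the vector bundle
\[
F=\calo(7)x\oplus\calo(4)y_1\oplus\calo(3)y_2\oplus\calo(3)y_3\oplus\calo y_4\oplus\bigoplus_{i=0}^{N'}\calo w_i
\]
on $B$, where the letters $x,y_i,w_i$ label the summands. Then
\[
\bigoplus_{k\geq0,\ l\in\Z}H^0(B,(\Sym^kF)(l))=\Gamma[x,y_1,\dots,y_4,w_0,\dots,w_{N'}],
\]
where $z_i$ has bidegree $(0,1)$ and the label of a summand $\calo(e)$ has bidegree $(1,-e)$. The element
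\[
\Phi=z_1^{10}z_2^9\,x+\sum_{i=1}^3p_i(a_4y_i-a_iy_4)+\sum_{i=0}^{N'}m_iw_i
\]
has bidegree $(1,12)$. As a section of $F(12)$ it vanishes nowhere, because $m_0,\dots,m_N$ have no common zero. We define a vector bundle $E$ and a manifold $X$ by
\[
0\longrightarrow\calo(-12)\overset{\Phi}{\longrightarrow}F\longrightarrow E\longrightarrow0,\qquad X=\Proj_B\Sym E .
\]
The rank of $E$ is $r:=N'+5$, so $\dim X=n$. Let $\xi$ be the tautological class and $H$ the pullback of $\calo(1)$. They form a basis of $\mathrm{Pic}(X)$. Since $\det E=\calo(29)$, we have
\[
-K_X=r\xi+cH,\qquad c:=N-30\geq1 .
\]
As $E$ is globally generated, this class is ample, and $X$ is Fano.

By the vanishing of $H^1(B,\calo(i))$, the part of bidegree $(k,l)$ of
\[
S:=\Gamma[x,y_1,\dots,y_4,w_0,\dots,w_{N'}]/(\Phi)
\]
is $H^0(X,k\xi+lH)$. In particular, $S$ is a domain and $R_d=S_{(rd,cd)}$. The formula \eqref{eq_delta} defines a $\Gamma$-linear derivation with $\delta\Phi=0$, and hence a derivation $\delta$ of $S$. The derivation
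\[
D:=x\delta
\]
has bidegree $(0,0)$. It comes from a non-zero endomorphism of $E$ with square zero, which we also denote by $D$.

\begin{lem}\label{lem_relation}
Let $b_0,\dots,b_4,c_0,\dots,c_{N'}\in\Gamma$ satisfy a homogeneous relation
\begin{equation}\label{eq_relation}
z_1^{10}z_2^9\,b_0+\sum_{i=1}^3p_i(a_4b_i-a_ib_4)+\sum_{i=0}^{N'}m_ic_i=0
\end{equation}
of degree at most $19$. Then $b_0$ and all $c_i$ vanish, and $(b_1,\dots,b_4)=\lambda(a_1,\dots,a_4)$ with $\lambda\in\C$. If the degree is less than $19$, then $\lambda=0$.
\end{lem}

\begin{proof}
Taking the coefficients of $1,\zeta,\zeta^2$, we may assume that all $b_i,c_i$ lie in $\C[z_0,\dots,z_N]$. They have degree at most $7$, and $b_0$ is constant.

No two of the summands $z_1^{10}z_2^9b_0$, $p_i(a_4b_i-a_ib_4)$, $m_ic_i$ share a monomial. Indeed, for $i\leq N$ the summand $m_ic_i$ is divisible by $z_i^{12}$, while all the others have degree at most $11$ in $z_i$. Among the remaining summands, $p_i(a_4b_i-a_ib_4)$ is divisible by $p_i$, which has degree at least $8$, while the others have total degree at most $7$ in the variables of $p_i$. Finally, $m_{N+1}$ is divisible by $z_0$ and $z_1^{10}z_2^9$ is not.

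Hence each summand vanishes. The equations $a_4b_i=a_ib_4$ and the fact that $a_1,\dots,a_4$ have no common factor give $b_i=\lambda a_i$ for a polynomial $\lambda$. If $\lambda\neq0$, the relation has degree $19+\deg\lambda$.
\end{proof}

\begin{prop}\label{prop_aut}
$\Aut(X)\simeq\G_a$, and its Lie algebra acts on $R$ through $D$.
\end{prop}

\begin{proof}
The classes $\xi$ and $H$ are nef, and $H$ is not ample. Over $\{z_1=z_2=z_3=0\}\subset B$, the coefficient of $y_4$ in $\Phi$ vanishes, so $E$ has a trivial quotient line bundle there. Hence $\xi$ is not ample either, and $\xi,H$ span the nef cone. An automorphism of $X$ permutes $\xi,H$ and fixes $r\xi+cH$. Since $r\neq c$, it fixes both. It therefore descends to $B$, where it is the identity, and it comes from an automorphism of $E$. Thus $\Aut(X)=\Aut(E)/\C^\times$.

Since $\mathrm{Ext}^1(F,\calo(-12))=0$, an endomorphism of $E$ lifts to some $\psi\in\End(F)$ with $\psi(\Phi)\in\C\Phi$. Subtracting a scalar, we may assume $\psi(\Phi)=0$. The composition of $\psi$ with the projection to a summand $\calo(e)$ of $F$ gives a relation \eqref{eq_relation} of degree $12+e\leq19$, and $e=7$ only for the summand labelled $x$. By Lemma \ref{lem_relation}, $\psi$ is a multiple of $D$. Hence $\End(E)=\C\oplus\C D$ and $\Aut(X)=\{1+\alpha D\}\simeq\G_a$. The last assertion holds because a $\G_a$-linearization of $-K_X$ is unique.
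\end{proof}

We write $K_jR_d=\calg^S_jR_d$ for short. This is the kernel of $D^{j+1}$ on $R_d$, or equivalently of $\delta^{j+1}$. Since $\delta$ lowers the first degree by one and $y_1^{rd}z_0^{cd+4rd}\in R_d$, we have
\begin{equation}\label{eq_top}
DR_d\subset K_{rd-1}R_d\subsetneq K_{rd}R_d=R_d\qquad(d\geq1).
\end{equation}

The functions $z_i/z_0$ are local coordinates at a point of $B$ over $[1:0:\dots:0]$. Taylor expansion at this point gives a ring homomorphism $\Gamma\to\C[[z_1,\dots,z_4]]$ with $z_0\mapsto1$, $z_i\mapsto z_i$ for $1\leq i\leq4$, and $z_i\mapsto0$ for $i\geq5$. Sending $y_i$ to $y_i$, and $x$ and all $w_i$ to $0$, we extend it to a homomorphism
\[
\pi:S\longrightarrow T\qquad\text{with}\qquad \pi\delta=\delta\pi,\quad \pi D=0 .
\]
We regard $\theta_k$ as an element of $S$, of bidegree $(k,1)$. For $0\leq j<rd$, put
\[
\sigma_{d,j}=\theta_{rd-j}\,y_1^{\,j}\,z_0^{cd+4j-1}\in K_jR_d .
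\]
Then $\pi(\sigma_{d,j})=\theta_{rd-j}y_1^j$ is non-zero. By \eqref{eq_theta},
\begin{equation}\label{eq_sigma}
\deg_\delta\pi(\sigma_{d,j})=j,\qquad \ord\pi(\sigma_{d,j})\leq rd-j+1 .
\end{equation}

The next proposition is the heart of the proof. A product of subspaces of $R$ means the span of the products of their elements.

\begin{prop}\label{prop_square}
Let $d\geq1$, and let $W\subsetneq R_d$ be a subspace such that $W\subset R_d$ and $W^2\subset R_{2d}$ are both characteristic. Then $W\subset DR_d$.
\end{prop}

\begin{proof}
Suppose not, and let $j\geq0$ be the least integer with $W\subset K_jR_d+DR_d$. By Lemma \ref{lem_jordan}, $K_jR_d\subset W$. As $W\neq R_d$, the integer $\nu=rd-j$ is positive.

Every element of $\pi(W)$ is homogeneous of degree $rd$ in $y_1,\dots,y_4$ and is killed by $\delta^{j+1}$. By Lemma \ref{lem_ord}, it has order at least $\nu+1$. Hence every element of $\pi(W^2)$ has order at least $2\nu+2$.

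On the other hand, $W^2$ contains $\sigma_{d,j}^2$. Since $\deg_\delta\pi(\sigma_{d,j}^2)=2j$, this element is not in $K_{2j-1}R_{2d}+DR_{2d}$. By Lemma \ref{lem_jordan}, $W^2$ contains $K_{2j}R_{2d}$, and hence $\sigma_{2d,2j}$. But $\ord\pi(\sigma_{2d,2j})\leq2\nu+1$ by \eqref{eq_sigma}, a contradiction.
\end{proof}

\begin{lem}\label{lem_noideal}
Let $e\geq1$ and $g\in R$. If $gR_{ke}\subset DR$ for all $k\geq1$, then $g=0$.
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma[1/(z_0z_2)]$ and $S'=S[1/(z_0z_2)]$. Solving $\Phi=0$ for $w_0$, we see that $S'$ is the polynomial ring over $\Gamma'$ in the variables
\[
\alpha=y_1,\quad \beta=y_2/z_2^3,\quad y_3-z_3^3\beta,\quad y_4-(z_1z_2z_3)^2\beta,\quad x,\quad w_1,\dots,w_{N'} .
\]
Put $u=z_1^3$ and $v=z_4$. Then $\delta\alpha=u$, $\delta\beta=v$, and $\delta$ kills the other variables. Moreover, $\Gamma'$ is free over $\C[u,v]$. Thus $S'$ is a free module over $\Lambda=\C[u,v,\alpha,\beta]$ with a basis killed by $\delta$, and $\delta$ restricts on $\Lambda$ to the derivation $\partial$ of Lemma \ref{lem_image}.

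If $p+q=rke$, then $\alpha^p\beta^q$ is an element of $R_{ke}$ multiplied by a unit of $\Gamma'$. Since $DR\subset\delta S$, we get $g\alpha^p\beta^q\in\delta S'$. By Lemma \ref{lem_image} with $m=re$, every coordinate of $g$ in the above basis is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have seen that $X$ is a Fano $n$-fold of Picard number two with $\Aut(X)\simeq\G_a$. Let $\calf_\bullet R$ be a finitely generated characteristic filtration. Some Veronese subalgebra of its Rees algebra is generated in degree one over $\C[t]$. That is, there is $e\geq1$ such that
\[
\calf_iR_{ke}=\sum_{i_1+\dots+i_k=i}\calf_{i_1}R_e\cdots\calf_{i_k}R_e\qquad(k\geq1,\ i\in\Z).
\]
In particular, $R_{ke}=R_e^k$. Let $\lambda$ be the largest integer with $\calf_\lambda R_e=R_e$, and put $V=\calf_{\lambda+1}R_e$. Then
\begin{equation}\label{eq_bottom}
\calf_{k\lambda}R_{ke}=R_{ke},\qquad \calf_{k\lambda+1}R_{ke}=V\cdot R_{(k-1)e}.
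\end{equation}
To prove that the test configuration is trivial, it suffices to show $V=0$.

Since $V\neq R_e$, Lemma \ref{lem_jordan} and \eqref{eq_top} give $V\subset K_{re-1}R_e$. By the Leibniz rule, $V\cdot R_{(k-1)e}\subset K_{rke-1}R_{ke}$. Hence
\begin{equation}\label{eq_proper}
\calf_iR_{ke}\neq R_{ke}\qquad\text{whenever } i>k\lambda .
\end{equation}

Fix $k\geq1$, and put $W_m=\calf_{m(k\lambda+1)}R_{mke}$. The algebra $\bigoplus_{m\geq0}W_m$ is the part of the bigraded Rees algebra with degrees in a subgroup of $\Z^2$. It is thus the ring of invariants of a diagonalizable group, and is finitely generated. So $W_m^2=W_{2m}$ for some $m\geq1$. By \eqref{eq_proper} and Proposition \ref{prop_square}, $W_m\subset DR$.

Since $W_1^m\subset W_m$, $\pi D=0$, and $T$ is a domain, it follows that $\pi(W_1)=0$. In particular, $W_1$ does not contain $\sigma_{ke,0}\in\ker D$. By Lemma \ref{lem_jordan} with $j=0$, we get $W_1\subset DR$. By \eqref{eq_bottom}, this means $V\cdot R_{(k-1)e}\subset DR$. As $k$ is arbitrary, Lemma \ref{lem_noideal} gives $V=0$.

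Finally, $D$ is non-zero on $R_d$ for every $d\geq1$. So the Loewy and Socle filtrations have at least two different weights on each such $R_d$. By what we have proved, they are not finitely generated.
\end{proof}

\begin{rem}
After Proposition \ref{prop_aut}, we used only that $r$ and $c$ are positive integers. Hence the conclusion of Theorem \ref{thm_main} holds for the section ring of every ample line bundle on $X$.
\end{rem}

\appendix

\section{On weight filtrations}

Let $X$ be any Fano manifold with non-reductive automorphism group, and take $0\neq D\in\fu$. We consider the monodromy weight filtration \cite[1.6]{Del} of the nilpotent operator $D$, indexed decreasingly:
\[
\calw_iR_d=\sum_{j,l\geq0,\ l-j\geq i}\ker D^{j+1}\cap\im D^l\ \subset R_d .
\]
The following proposition shows that this filtration cannot be finitely generated on any manifold as in Theorem \ref{thm_main}. The degenerations in its proof are of the kind used in \cite[Section 2]{ACC} for two $3$-folds with $\Aut^0(X)\simeq\G_a$.

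\begin{prop}
The filtration $\calw_\bullet R$ is characteristic and multiplicative, and its total weight $w(d)$ is zero for all $d$. If it is finitely generated, the induced test configuration destabilizes $X$.
\end{prop}

\begin{proof}
By its definition, the weight filtration is respected by every linear map commuting with $D$. In particular, it is characteristic. Extend $D$ to an action of $\mathfrak{sl}_2$ on $R_d$, with semisimple element $h$ satisfying $[h,D]=2D$. A Jordan basis shows that $\calw_iR_d$ is the sum of the eigenspaces of $h$ with eigenvalues at least $i$. Hence $w(d)=\operatorname{tr}h=0$, and the weight filtration of $R_d\otimes R_{d'}$ is the tensor product of those of the factors. Since $R_d\otimes R_{d'}\to R_{d+d'}$ commutes with $D$, the filtration is multiplicative.

The product of $\gr R$ commutes with $D$ and $h$. A vector of weight zero killed by $D$ is $\mathfrak{sl}_2$-invariant, so the product is $\mathrm{SL}_2$-equivariant. Choose $e$ such that $R_e$ generates $\bigoplus_kR_{ke}$, and $s\in R_e$ with the largest value $j>0$ of $\deg_D s$. Then $\deg_Ds^k=kj$ is the largest value on $R_{ke}$, so $s^k\in\calw_{-kj}R\setminus\calw_{-kj+1}R$. Thus the class of $s$ in $\gr R$ has non-zero weight and is not nilpotent.

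Assume that the filtration is finitely generated, with test configuration $(\calx,\call)$. Then $\DF(\calx,\call)=0$, and $\mathrm{SL}_2$ acts non-trivially on the reduced central fiber. Suppose that $\calx$ and $X\times\A^1$ are isomorphic over $\A^1$ in codimension one. Such an isomorphism matches $\call$ with $-K_X$, as one sees on a general fiber. Since both are relatively ample, $X\times\A^1$ is the normalization of $\calx$, and $X\times\{0\}$ is the normalization of the reduced central fiber. So the $\mathrm{SL}_2$-action lifts to $X$, and gives an embedding $\mathfrak{sl}_2\subset\operatorname{Lie}\Aut(X)$.

The derivation $t^{-2}D$ of the Rees algebra generates a $\G_a$-action on $\calx$ over $\A^1$. It lifts to $X\times\A^1$, and gives a family of vector fields $D_t$ on $X$. For $t\neq0$, $D_t$ is conjugate under $\Aut(X)$ to a multiple of $D$, so it lies in $\fu$. Hence $D_0\in\fu$. But $D_0$ is a non-zero element of the above $\mathfrak{sl}_2$, which meets the nilpotent ideal $\fu$ trivially. This contradiction shows that $(\calx,\call)$ destabilizes $X$.
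\end{proof}

\begin{thebibliography}{MoMu}

\bibitem[ACC]{ACC} H.~Abban, P.~Cascini and I.~Cheltsov, \emph{A Matsushima theorem for K-polystable polarised smooth Fano threefolds}, arXiv:2604.20440.

\bibitem[ABHX]{ABHX} J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

\bibitem[CD1]{CD1} G.~Codogni and R.~Dervan, \emph{Non-reductive automorphism groups, the Loewy filtration and K-stability}, Ann. Inst. Fourier \textbf{66} (2016), 1895--1921.

\bibitem[CD2]{CD2} G.~Codogni and R.~Dervan, \emph{Corrigendum to ``Non-reductive automorphism groups, the Loewy filtration and K-stability''}, Ann. Inst. Fourier \textbf{68} (2018), 1121--1123.

\bibitem[Co]{Co} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50; erratum, ibid. \textbf{23} (2014), 393--398.

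\bibitem[Del]{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 507--588.

\bibitem[Do]{Do} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[DK]{DK} E.~Dufresne and H.~Kraft, \emph{Invariants and separating morphisms for algebraic group actions}, Math. Z. \textbf{280} (2015), 231--255; arXiv:1402.4299.

\bibitem[It]{It} A.~Ito, \emph{Examples on Loewy filtrations and K-stability of Fano varieties with non-reductive automorphism groups}, Ann. Inst. Fourier \textbf{71} (2021), 515--537. We use the numbering of arXiv:1903.00652.

\bibitem[MaMo]{MaMo} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

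\bibitem[Ma]{Ma} Y.~Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. \textbf{11} (1957), 145--150.

\bibitem[MoMu]{MoMu} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$}, Manuscripta Math. \textbf{36} (1981), 147--162.

\bibitem[Ro]{Ro} P.~Roberts, \emph{An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra \textbf{132} (1990), 461--473.

\bibitem[Ya]{Ya} Y.~Yao, \emph{Mabuchi solitons and relative Ding stability of toric Fano varieties}, arXiv:1701.04016.

\end{thebibliography}

\end{document}
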